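# Categorical Thinking without the Structure Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis and Masatlioglu characterize the categorical thinking model (CTM) under a Structure Assumption, which requires several sets, including the revealed indifference classes, to be connected. We characterize increasing CTM for every category function and any number of attributes, with no such assumption. When categories are connected, the required cancellation axiom involves only four comparisons, and three do not suffice. When categories have finitely many pieces, finite cancellation suffices, and no bound on the number of comparisons is possible. As a by-product, triple cancellation characterizes additive utility on every connected open subset of $\mathbb R^n$.

## 1. Introduction

A shopper treats a laptop as a budget model only if it resembles the budget models she knows. A manager regards a contract as routine only if its terms stay within a familiar band. Some alternatives never enter these categories, whatever the context. An analyst therefore sees how such a decision maker (DM) trades off attributes within a category on only part of the space. That part may be thin, bent, or broken into pieces.

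In the categorical thinking model (CTM) of Ellis and Masatlioglu [2022], henceforth EM, a reference point sorts alternatives into categories, and each category has its own additive utility. Their main theorem characterizes increasing CTM by four axioms under a Structure Assumption. The assumption requires connectedness of the set of alternatives that ever enter a category, of all its coordinate sections, and of all its revealed indifference classes. The last requirement depends on the very preferences being tested, and it can fail even when every category is convex.

We remove the assumption. Theorem 1 characterizes increasing CTM for every category function by two axioms: EM's continuity axiom and a quantitative form of cancellation.

We then determine how much cancellation is needed. Theorem 2 shows that for connected categories the classical triple cancellation condition is enough, along with monotonicity, continuity and an Archimedean axiom. No condition on sections or indifference classes remains. Theorem 3 shows that finite cancellation is enough when categories have finitely many pieces. Theorem 4 gives a matching counterexample at each level. In particular, EM's axioms do not characterize the model once the Structure Assumption is deleted.

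| Categories | Cancellation that suffices | Cancellation that does not |
|---|---|---|
| connected | triple (four comparisons) | three comparisons |
| finitely many pieces | finite | any bounded number of comparisons |
| arbitrary | robust | finite |

Section 2 recalls the model. Section 3 gives the characterizations, and Section 4 shows their limits. Section 5 discusses earlier work. Proofs are in the appendix.

## 2. Model

Alternatives and reference points lie in $X=\mathbb R^n_{++}$, with $n\ge2$. Closures are taken in $X$. We write $x>y$ when $x\ge y$ and $x\neq y$. Once an attribute $i$ is fixed, $(a,p)$ denotes the alternative with level $a$ in attribute $i$ and levels $p$ in the others. The primitive is a family $\{\succsim_r\}_{r\in X}$ of complete and transitive relations on $X$.

A *category function* $\mathcal K=(K^1,\dots,K^m)$ assigns to each $r$ disjoint, non-empty, regular open sets $K^k(r)$ with connected closures and dense union. Each $K^k(\cdot)$ is continuous; we use only lower hemicontinuity, and only in Theorem 2. A category need not itself be connected, since its pieces may touch only along their boundaries. Put
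$$E^k=\bigcup_r K^k(r),\qquad E^k_i=\{x_i:x\in E^k\}.$$

An *additive utility* is a function $U(x)=\sum_iU_i(x_i)$ with each $U_i$ continuous and strictly increasing.

**Definition 1.** The family *conforms to increasing CTM under $\mathcal K$* if there are additive utilities $U^k$ on $X$ and continuous, strictly increasing functions $\phi^k_r$ such that, for all $x\in K^k(r)$ and $y\in K^l(r)$,
$$x\succsim_r y\iff \phi_r^k(U^k(x))\ge\phi_r^l(U^l(y)).$$

Write $x\succsim^k y$ if $x,y\in K^k(r)$ and $x\succsim_r y$ for some $r$. Let $\sim^k$ be the symmetric part of this relation and $\succsim^{k*}$ its transitive closure. We retain two of EM's axioms.

**Axiom 1** (Category Monotonicity). If $x>y$, then $y\succsim^{k*}x$ holds for no $k$.

**Axiom 2** (Category Continuity). Fix $r$ and $j$. For each $x\in\bigcup_kK^k(r)$, the sets $\{y\in K^j(r):y\succ_r x\}$ and $\{y\in K^j(r):x\succ_r y\}$ are open. The set of $x$ for which both are non-empty and together cover $K^j(r)$ has empty interior.

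EM have two further axioms. *Weak Reference Irrelevance* says that $\succsim^k$ is acyclic. It follows from Axioms 1 and 2 by Lemma 1 below. *Category Cancellation* says, for $n=2$, that $(x_1,z_2)\succsim_r(z_1,y_2)$ and $(z_1,x_2)\succsim_r(y_1,z_2)$ imply $x\succsim_r y$ when all six alternatives lie in one $K^k(r)$.

Their *Structure Assumption* says that $E^k$, each set $\{x\in E^k:x_i=s\}$, and each indifference class of $\succsim^{k*}$ are connected. Their Theorem 1 states that, under this assumption, the four axioms are equivalent to increasing CTM. Our references are to the arXiv version of their paper.

## 3. Behavioral Foundation for CTM

### 3.1. Arbitrary categories

A *$k$-list* is a finite sequence of pairs $(x^t,y^t)_{t=1}^T$, each satisfying $x^t\succsim^k y^t$ or $x^t\ge y^t$. It is *balanced* if, for every $i$, the levels $(y^t_i)_t$ are a rearrangement of the levels $(x^t_i)_t$.

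A DM with an additive utility assigns the same total to both sides of a balanced list, so no pair in it can be a strict improvement. Our first new axiom extends this reasoning to lists that are nearly balanced.

A *contrast* is a continuous, symmetric function $\sigma:\mathbb R_{++}^2\to\mathbb R_+$ with $\sigma(a,a)=0$ for all $a$. The *mismatch* of a list under $\sigma$ is
$$\min_{\pi_1,\dots,\pi_n}\ \sum_{i=1}^n\sum_{t=1}^T\sigma\big(x^t_i,\,y_i^{\pi_i(t)}\big),$$
where each $\pi_i$ is a permutation of $\{1,\dots,T\}$.

**Axiom 3** (Robust Cancellation). For every $k$ and $x>y$ there is a contrast under which, for all $N$, every $k$-list containing $(x,y)$ at least $N$ times has mismatch at least $N$.

In words, a fixed improvement cannot be cancelled at a vanishing cost per repetition.

**Theorem 1.** *Let $\mathcal K$ be any category function. The family $\{\succsim_r\}$ conforms to increasing CTM under $\mathcal K$ if and only if it satisfies Category Continuity and Robust Cancellation.*

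The proof does not use the way categories vary with $r$, so the result holds for an arbitrary set of frames. Robust Cancellation is not a condition on finitely many choices, however. The next two subsections show that familiar axioms can replace it for large classes of category functions.

### 3.2. Connected categories

**Axiom 4** (Triple Cancellation). Fix $k$ and an attribute $i$. If
$$(a,p)\sim^k(b,q),\qquad (c,p)\sim^k(d,q),\qquad (a,p')\sim^k(b,q'),$$
and $(c,p'),(d,q')\in K^k(r)$, then $(c,p')\sim_r(d,q')$.

The first two comparisons reveal that the change from $a$ to $b$ is worth as much as the change from $c$ to $d$. The axiom says that this remains so when the other attributes take different values. It is the indifference form of EM's Reference Interlocking, applied within a single category.

Definition 1 also requires each utility index to be finite at levels that the category only approaches. Call $a_0<\dots<a_N$ a *standard sequence* for $(k,i)$ if, for each $0<t<N$, there are $p,q$ with $(a_{t-1},p)\sim^k(a_t,q)$ and $(a_t,p)\sim^k(a_{t+1},q)$.

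**Axiom 5** (Archimedean). For all $k$, $i$ and non-degenerate compact intervals $J\subset J'\subset\mathbb R_{++}$, there is $M$ such that every standard sequence for $(k,i)$ with $J\subset[a_0,a_N]\subset J'$ satisfies
$$N\le M\big(1+\#\{t:a_t\in J\}\big).$$

Thus $J$ is not infinitely small relative to $J'$. We use this axiom only when $E_i^k\ne\mathbb R_{++}$. Some such condition is needed even under the Structure Assumption.

**Example 1.** Let $K^1=\{x_1<1\}$ and $K^2=\{x_1>1\}$ for all $r$, with $n=2$. Rank $K^1$ by $1/(1-x_1)+x_2$ and $K^2$ by $x_1+x_2$, and place $K^1$ above $K^2$. EM's axioms and the Structure Assumption hold. By uniqueness of additive utility, $U^1_1$ would have to be unbounded as $x_1\uparrow1$, so no continuous index on $\mathbb R_{++}$ exists. EM's theorem must therefore either restrict the domain of the indices or include an Archimedean condition.

**Theorem 2.** *Suppose that, for each $k$, either every $K^k(r)$ is connected or $E^k=X$. Then $\{\succsim_r\}$ conforms to increasing CTM under $\mathcal K$ if and only if it satisfies Category Monotonicity, Category Continuity, Triple Cancellation and the Archimedean axiom.*

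The hypothesis concerns $\mathcal K$ alone. It allows categories with holes, with disconnected sections, and with disconnected indifference sets. It covers EM's loss aversion, status quo and salience examples, where $E^k=X$. It also covers their prototype model whenever distance comes from a norm, since each category is then star-shaped.

The idea of the proof is that Triple Cancellation can be read in two ways. The usual reading says that regions sharing a level of an attribute agree about midpoints in that attribute. The second says that regions sharing a level of *utility* agree about midpoints in utility, however far apart they are. Each attribute axis is an interval, and so is the utility axis. Local scales can therefore be glued along each axis separately. The coefficients relating the glued scales are locally constant, hence constant on a connected domain.

The same argument gives a result in conjoint measurement.

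**Corollary 1.** *Let $\succsim$ be a continuous weak order on a connected open set $E\subset\mathbb R^n$, $n\ge2$, with $x\succ y$ whenever $x>y$. It is represented by an additive utility, with indices defined on the projections of $E$, if and only if it satisfies triple cancellation on $E$.*

### 3.3. Categories with several pieces

A pair in a $k$-list is *strict* if $x>y$, or if $x,y\in K^k(r)$ and $x\succ_r y$ for some $r$.

**Axiom 6** (Finite Cancellation). No balanced $k$-list contains a strict pair.

Category Cancellation and Triple Cancellation are instances of this axiom for lists of three and four pairs. The last axiom rules out jumps in value where two pieces of one category touch.

**Axiom 7** (Boundary Continuity). If $x,y\in K^k(r)$ and $x\succ_r y$, then $\{z\in K^k(r):z\succsim_r x\}$ and $\{z\in K^k(r):y\succsim_r z\}$ have disjoint closures.

**Theorem 3.**

*(a) Suppose each $E^k$ is connected. Then $\{\succsim_r\}$ conforms to increasing CTM under $\mathcal K$ if and only if it satisfies Category Continuity, Finite Cancellation and the Archimedean axiom.*

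*(b) Suppose each $E^k$ and each $K^k(r)$ has finitely many components. Then the same equivalence holds once Boundary Continuity is added.*

Part (a) drops two of the three clauses of the Structure Assumption. Part (b) drops all three for a large class of category functions. That class includes every category function defined by finitely many polynomial inequalities in $(x,r)$.

## 4. How Much Cancellation Is Needed?

**Theorem 4.** *Let $n=2$. For each of the following descriptions there are a category function and a family, both independent of $r$, that satisfy Axioms 1, 2, 5 and 7 but do not conform to increasing CTM.*

*(a) All categories are convex, and no balanced list of at most three revealed comparisons contains a strict pair. In particular, all four of EM's axioms hold.*

*(b) For a given $L\ge2$, each category has finitely many components, and on every set of $L$ alternatives the family agrees with some increasing CTM under the same category function.*

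*(c) On every finite set of alternatives the family agrees with some increasing CTM under the same category function. In particular, Finite Cancellation holds.*

By (a), four is the least number of comparisons that works in Theorem 2. By (b), Finite Cancellation in Theorem 3(b) cannot be replaced by universal axioms that each involve at most $L$ alternatives, for any $L$. By (c), the finiteness hypothesis of that theorem cannot be dropped, so Theorem 1 needs more than Axioms 1, 2 and 4–7. We do not prove that the existential quantifier over contrasts in Axiom 3 is itself unavoidable.

## 5. Related Literature

The model and the plan of building utilities within categories before joining them are due to EM. They obtain additivity from Chateauneuf and Wakker [1993], whose passage from local to global additivity is the source of the Structure Assumption. Segal [1992] uses similar connectedness conditions, and Wakker [1993] describes the difficulties that arise on subsets of product sets.

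Triple cancellation is the Reidemeister condition of web geometry; see Wakker [1989]. Gluing utility indices along an attribute appears in Chateauneuf and Wakker and in EM's proof of their Theorem 2. We add the gluing along the utility axis, and show that the two together require only a connected domain. We know of no earlier statement of Corollary 1.

Finite Cancellation is the condition of Scott [1964]. Jaffray [1974] and Fishburn [1992] characterize additive representations on arbitrary sets by strengthened cancellation conditions. Theorem 1 is a duality argument in that tradition, with a transport cost added to obtain continuous indices on all of $\mathbb R_{++}$. The use of ultrafilter limits of finite representations in Theorem 3 follows Narens [1974].

Scott and Suppes [1958] and Titiev [1972] show that various classes of finite measurement structures have no finite universal axiomatization. Theorem 4(b) obtains such a conclusion for continuous preferences on open sets with connected closure. By Corollary 1, the obstruction disappears when the set itself is connected.

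## Appendix A. Proofs

### A.1. Preliminaries

We use two published representation theorems.

**(D1)** [Debreu, 1964]. A weak order with open strict contour sets on a second countable space has a continuous representation.

**(D2)** [Debreu, 1960; Wakker, 1989, Theorem III.4.1]. Consider a continuous, strictly monotone weak order on a product of $n\ge2$ open intervals. Suppose the ranking of two alternatives does not depend on the level of any attribute they share. If $n=2$, suppose also the hexagon condition, which is the case $d=a$, $p'=q$ of triple cancellation. Then an additive utility represents the order. Its indices are unique up to a common positive factor and additive constants.

**Lemma 1.** *Assume Category Continuity.*

*(i) Under Category Monotonicity, if $x,y\in K^k(r)$ and $x\succ_r y$, then $y\succsim^{k*}x$ fails.*

*(ii) Let $O\subset K^k(r)$ be open and $U$ an additive utility. If $x\succsim_r y$ implies $U(x)\ge U(y)$ on $O$, then $U$ represents $\succsim_r$ on $O$.*

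*Proof.* If $x\succ_r y$, then $x'=x-\epsilon\mathbf 1\succ_r y$ for small $\epsilon>0$. In (i), $y\succsim^{k*}x$ would give $x'\succsim^{k*}x$, contrary to Axiom 1. In (ii), $U(x)>U(x')\ge U(y)$. ∎

**Lemma 2.** *Let $\succsim$ be a continuous, locally strictly monotone weak order on a non-empty open $D\subset X$. It has a continuous representation $V$ that maps open sets to open sets and whose range is dense in a bounded interval.*

*Proof.* Take $V_0$ from (D1). Local monotonicity makes it an open map. Put $R=V_0(D)$ and $G(t)=\int_{R\cap(-\infty,t)}e^{-s^2}ds$. Then $G$ is continuous, and it is strictly increasing on $R$. It maps the components of $R$ onto disjoint open subintervals of $[0,G(\infty)]$ with total length $G(\infty)$. Take $V=G\circ V_0$. ∎

**Lemma 3.** *The family conforms to increasing CTM if and only if Category Continuity holds and, for each $k$, one additive utility $U^k$ on $X$ represents every $\succsim_r$ on $K^k(r)$.*

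*Proof.* Fix $r$ and write $K^k=K^k(r)$. For any additive utility $U^k$ on $X$, the set $U^k(K^k)$ is open. It is dense in an interval because $cl(K^k)$ is connected.

Suppose the family conforms to increasing CTM. The contour sets in Axiom 2 are then open. If the exceptional set for $j$ had interior, it would contain an open subset of some $K^l$. The values of that subset would include an open interval that lies in the convex hull of $\phi^j_r(U^j(K^j))$ and misses that set. This contradicts density.

Conversely, apply Lemma 2 to $D=\bigcup_kK^k$. Suppose an open interval $T$ in the convex hull of $V(K^k)$ misses $V(K^k)$. Then $V^{-1}(T)$ is a non-empty open subset of the exceptional set for $k$, contrary to Axiom 2.

So $U^k(x)\mapsto V(x)$ is an increasing bijection between dense subsets of two open intervals. It extends to an increasing homeomorphism of those intervals. The second interval is bounded, so it extends further to a continuous, strictly increasing $\phi_r^k$ on $\mathbb R$. ∎

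By Lemma 3, sufficiency in Theorems 1–3 reduces to constructing $U^k$ for one category at a time.

**Necessity of the other axioms.** Let $U=U^k$ come from Definition 1. Summing $U$ over a balanced list gives Axiom 6, and Axioms 1 and 4 are immediate. Continuity of $U$ on $X$ gives Axiom 7.

For an interval $I$, write $U_i(I)$ for the increment of $U_i$ over $I$. A standard sequence has a constant $U_i$-spacing $\eta$. Hence $N\eta\le U_i(J')$ and $U_i(J)\le\eta(1+\#\{t:a_t\in J\})$, which gives Axiom 5.

For Axiom 3, take
$$\sigma(a,b)=\frac{\sum_i|U_i(a)-U_i(b)|}{U(x)-U(y)}.$$
If a list contains $(x,y)$ at least $N$ times, then for any permutations $\pi_i$,
$$N\,(U(x)-U(y))\le\sum_t\big(U(x^t)-U(y^t)\big)=\sum_{i,t}\big(U_i(x_i^t)-U_i(y_i^{\pi_i(t)})\big).$$
Its mismatch is therefore at least $N$.

### A.2. Proof of Theorem 1

Fix $k$ and $x>y$, and let $\sigma$ be the contrast from Axiom 3. We look for functions $w_i:\mathbb R_{++}\to\mathbb R$ such that $W(z)=\sum_iw_i(z_i)$ satisfies

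1. $W(x)-W(y)\ge1$;
2. $W(x')-W(y')\ge0$ whenever $x'\succsim^k y'$ or $x'\ge y'$;
3. $w_i(b)-w_i(a)\ge-\sigma(a,b)$ for all $i,a,b$.

Suppose some finite subsystem has no solution. By Farkas' lemma, a non-negative combination of its inequalities has left side identically zero and right side positive. The left sides have integer coefficients, so the multipliers can be taken rational, and hence integer.

Let $N$ be the multiplier of inequality 1, and let $s$ be the sum of the numbers $\sigma(a,b)$ over the inequalities of type 3, with multiplicity. Then $N>s$.

Form a list from the pairs of types 1 and 2, with their multiplicities. For each use of an inequality $(i,a,b)$ of type 3, add a pair $(z,z)$ with $z_i=a$. Because the left sides cancel, changing that level from $a$ to $b$ in the first member of each added pair makes the two sides rearrangements of each other in every attribute. The list thus has mismatch at most $s<N$, although it contains $(x,y)$ at least $N$ times. This contradicts Axiom 3.

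So every finite subsystem has a solution. Normalize $w_i(1)=0$. The inequalities of type 3 confine $w_i(a)$ to $[-\sigma(a,1),\sigma(a,1)]$, so Tychonoff's theorem gives a solution of the whole system. Each $w_i$ is continuous by 3 and non-decreasing by 2.

Enumerate the pairs $x>y$ with rational coordinates, and let $w^j_i$ solve the system for the $j$th pair. Choose $\epsilon_j>0$ with $\epsilon_j|w^j_i|\le2^{-j}$ on $[1/j,j]$ for all $i$, and put $U_i=\sum_j\epsilon_jw_i^j$.

The series converges locally uniformly, so $U_i$ is continuous. It is strictly increasing because the enumeration includes the pairs that differ only in attribute $i$. Finally, $x'\succsim^ky'$ implies $U(x')\ge U(y')$. Lemmas 1(ii) and 3 complete the proof. ∎

### A.3. Proof of Theorem 2

Fix $k$ and drop it from the notation. A *chart* is an open box $B$ contained in some $K(r)$. By Lemma 1(i), the ranking on $B$ does not depend on which such $r$ is used.

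**Lemma 4.** *Under Axioms 1, 2 and 4, an additive utility $u^B$ represents the ranking on each chart $B$.*

*Proof.* Take $a=b$, $c=d$ and $p=q$ in Axiom 4. If $(a,p')\sim(a,q')$ for one level $a$ in the box, then this holds for every level. Otherwise the levels at which each strict ranking holds form two disjoint open sets covering an interval, so one of them is empty. The hexagon condition is a case of Axiom 4. Apply (D2). ∎

**Lemma 5.** *Let an open interval $I$ be the union of open intervals $I_\alpha$, each carrying a continuous, strictly increasing function $f_\alpha$. Suppose that near each point of $I_\alpha\cap I_\beta$, $f_\beta$ is a positive affine transformation of $f_\alpha$. Then there is a continuous, strictly increasing $f$ on $I$ of which each $f_\alpha$ is a positive affine transformation.*

*Proof.* Call a function on an open subinterval *compatible* if, near each point, it is a positive affine transformation of the $f_\alpha$ defined there. Two compatible functions are affinely related on the overlap of their domains, because the coefficients are locally constant and the overlap is an interval. After one is transformed, they therefore paste to a compatible function on the union.

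Cover $I$ by a sequence of the $I_\alpha$, each meeting the union of its predecessors, and paste successively. ∎

**Lemma 6.** *Assume Axiom 5 and the conclusion of Lemma 4. Let $I$ be a component of $E_i$. Let $u:I\to\mathbb R$ be a positive affine transformation of $u_i^B$ on the $i$th side of each chart $B$ whose $i$th side lies in $I$. Then $u$ is bounded on $I\cap J'$ for every compact interval $J'\subset\mathbb R_{++}$.*

*Proof.* Fix a non-degenerate compact interval $J\subset I$, and enlarge $J'$ to contain it. Take $J\subset[s,t]\subset I\cap J'$, and divide $[s,t]$ into $N$ steps of equal $u$-increment.

The sides of finitely many charts cover $[s,t]$. For large $N$, any two consecutive steps lie in one of these sides, and are small enough to be offset in another attribute within that chart. So the division is a standard sequence. The share of its terms lying in $J$ tends to $u(J)/u([s,t])$. Axiom 5 then gives $u([s,t])\le M\,u(J)$. ∎

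We now prove the theorem. First, $E$ is connected. This is trivial if $E=X$. Otherwise each $K(r)$ lies in a single component of $E$. By lower hemicontinuity that component is locally constant in $r$, hence constant.

*Step 1: gluing along the attributes.* Let the $i$th sides of charts $B$ and $B'$ share a level $s$. Take $a<b<c$ near $s$, with $b$ the $u_i^B$-midpoint of $a$ and $c$.

Small steps can be offset in another attribute. So there are $p,q,p',q'$ with $(a,p)\sim(b,q)$ in $B$ and $(a,p')\sim(b,q')$ in $B'$. Then $(b,p)\sim(c,q)$ in $B$, and Axiom 4 gives $(b,p')\sim(c,q')$. Thus $b$ is also the $u_i^{B'}$-midpoint of $a$ and $c$.

A continuous map that preserves midpoints is affine, so Lemma 5 gives a function $v_i$ on the interval $E_i$. The ranking on each chart $B$ is then represented by $\sum_i\alpha_i^Bv_i(x_i)$, with positive weights normalized by $\alpha_1^B=1$.

Overlapping charts rank their intersection identically, so they have the same weights. Since $E$ is connected, one additive utility $U$ on $\prod_iE_i$ represents the ranking on every chart. By Lemma 6, its indices have finite limits at any endpoint of $E_i$ lying in $\mathbb R_{++}$. So $U$ extends to an additive utility on $X$.

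*Step 2: gluing along utility.* Suppose $K=K(r)$ is connected. Let $V$ be a continuous representation of $\succsim_r$ on $K$, so that $V(K)$ is an open interval. On each open box $B\subset K$ we have $U=f_B\circ V$, where $f_B$ is continuous and strictly increasing on the open interval $V(B)$.

Take boxes $B,B'\subset K$ and points $x=(a,p)\in B$, $y=(b,q)\in B'$ with $x\sim_r y$. Here $a$ and $b$ are levels of attribute 1. For small $s$, define
$$g(s)=f_{B'}\big(f_B^{-1}(U(x)+s)\big)-U(y).$$
Given small $s$ and $t$, choose $c,p',d,q'$ within the boxes so that
$$U(c,p)=U(x)+s,\qquad U(a,p')=U(x)+t,$$
$$U(d,q)=U(y)+g(s),\qquad U(b,q')=U(y)+g(t).$$
The three premises of Axiom 4 hold, so $(c,p')\sim_r(d,q')$. By additivity of $U$, this says that
$$g(s+t)=g(s)+g(t).$$
Being continuous and increasing, $g$ is linear near $0$ with positive slope. So $f_{B'}$ is a positive affine transformation of $f_B$ near $V(x)$.

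Lemma 5 now gives a strictly increasing $f$ on $V(K)$ with $f\circ V=\alpha_BU+\beta_B$ on each box $B$, where $\alpha_B>0$. The coefficients agree on overlapping boxes, and $K$ is connected, so they are constant. Hence $U$ represents $\succsim_r$ on $K$.

*Step 3: the case $E=X$.* Let $x,y\in K(r)$ with $U(x)\ge U(y)$. The image of $X$ under $z\mapsto(U_i(z_i))_i$ is convex. So there is a path from $x$ to $y$ along which $U$ is non-increasing.

Subdivide the path so that consecutive points share a chart. This gives $x\succsim^{k*}y$, and so $x\succsim_r y$ by Lemma 1(i). If $U(x)>U(y)$, the same argument gives $x\succsim_r y+\epsilon\mathbf 1\succ_r y$ for small $\epsilon>0$. Hence $U$ represents $\succsim_r$ on $K(r)$.

Lemma 3 completes the proof. ∎

*Proof of Corollary 1.* Necessity is immediate. For sufficiency, apply Lemma 4 and Steps 1 and 2 to the single set $K=E$, omitting the extension of $U$ to $X$. ∎

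### A.4. Proof of Theorem 3

Fix $k$. Finite Cancellation implies Axiom 1, because a chain from $y$ to $x$ together with the pair $(x,y)$ is a balanced list. It implies Axiom 4, because the four comparisons there, suitably oriented, form a balanced list. So Lemma 4 applies.

*Step 1: limits of finite representations.* Let $S\subset\mathbb R_{++}$ be finite. By Finite Cancellation and the theorem of the alternative, there are strictly increasing functions $w_i^S:S\to\mathbb R$ whose sum $W^S$ satisfies $W^S(x)\ge W^S(y)$ whenever $x,y\in S^n$ and $x\succsim^ky$. Indeed, integer multipliers certifying infeasibility would form a balanced list with a strict pair.

Fix an ultrafilter on the finite sets $S$ that contains $\{S:S\supset S_0\}$ for every finite $S_0$. All limits in $S$ are taken along it.

A *step* is a non-degenerate compact interval of levels of a specified attribute. Write $w^S(I)$ for the corresponding increment over a step $I$, and put
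$$\rho(I,J)=\lim_S\frac{w^S(I)}{w^S(J)}\in[0,\infty].$$

If $I$ and $J$ lie in sides of one chart $B$, then
$$\rho(I,J)=u^B(I)/u^B(J).\tag{1}$$
To see this, take $\eta$ small. Two steps of $u^B$-length $\eta$ in different attributes offset each other in an indifference. They therefore have the same $w^S$-length for all large $S$. The same holds for two such steps in one attribute, by comparing both with a third.

The step $I$ contains $\lfloor u^B(I)/\eta\rfloor$ consecutive steps of length $\eta$, and is covered once one more is added. The same is true of $J$. Letting $\eta\to0$ proves (1).

*Step 2: constructing $U$.* Call two charts *commensurable* if $0<\rho(I,J)<\infty$ for a step $I$ of one and a step $J$ of the other. By (1), the choice of steps is immaterial and this is an equivalence relation.

Charts whose $i$th sides overlap share a step, so they are commensurable. Hence all charts in one component of $E$ belong to one class. So do all charts whose $i$th sides lie in one component of $E_i$.

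In each class $\gamma$, choose a step $J_\gamma$ of one of its charts. For a step $I\subset E_i$, put $\mu(I)=\rho(I,J_\gamma)$, where $\gamma$ is the class of the charts covering $I$. Then $\mu$ is additive over adjacent steps, and by (1) it is a positive multiple of $u^B$-length on each chart.

On each component of $E_i$, therefore, $\mu$ is the increment of a continuous, strictly increasing function. Lemma 6 applies to that function. Since $E_i$ has finitely many components, there is a continuous, strictly increasing $U_i$ on $\mathbb R_{++}$ with $U_i(I)=\mu(I)$ for every step $I\subset E_i$.

Put $U=\sum_iU_i$. If $x$ and $y$ lie in one component of $E$, with class $\gamma$, then
$$U(x)-U(y)=\lim_S\frac{W^S(x)-W^S(y)}{w^S(J_\gamma)}.\tag{2}$$
By Lemma 1(ii), $U$ represents $\succsim_r$ on the intersection of $K(r)$ with any component of $E$. With Lemma 3, this proves (a).

*Step 3: joining the pieces.* For (b), fix $r$, and let $A_1,\dots,A_h$ be the components of $K=K(r)$. Take $V$ from Lemma 2 on $K$.

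This $V$ extends continuously to $cl(K)$. Otherwise, along two sequences converging to one point, it would have limits $v<v'$. By density there would be $x,y\in K$ with $v<V(y)<V(x)<v'$, contrary to Axiom 7.

On $A_j$ we have $U=f_j\circ V$, where $f_j$ is continuous and strictly increasing on the open interval $V(A_j)$. We claim that $f_j-f_l$ is constant where both are defined.

Let $x,x'\in A_j$ and $y,y'\in A_l$ satisfy $x\sim_r y\succ_r y'\sim_r x'$. For all large $S$,
$$W^S(x)-W^S(x')=W^S(y)-W^S(y').$$
By (2), each side divided by the $w^S$-length of its own unit step has a positive finite limit. The two classes are therefore the same. Then (2) gives $U(x)-U(x')=U(y)-U(y')$, which proves the claim.

On each component of $V(K)$, the $f_j$ thus paste, after adding constants, to a continuous, strictly increasing function $f$. The set $T=V(cl(K))$ is an interval, and $T\setminus V(K)$ is finite.

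Let $v\in T\setminus V(K)$ be interior to $T$. Each $V(A_j)$ lies entirely above or entirely below $v$. Since $cl(K)$ is connected, some point $z$ lies in the closures of a component of each kind. Then $V(z)=v$, and the two corresponding functions $f_j$ tend to $U(z)$ at $v$. So $f$ has finite one-sided limits at $v$. If $v\in T$ is an endpoint of $T$, the same argument applies with any $z$ such that $V(z)=v$.

After adjusting constants, $f$ therefore extends to a continuous, strictly increasing function on $T$. The function $f\circ V-U$ is continuous on the connected set $cl(K)$ and constant on each $A_j$. It takes finitely many values, so it is constant. Hence $U$ represents $\succsim_r$ on $K$, and Lemma 3 proves (b). ∎

### A.5. Proof of Theorem 4

In each construction we specify only the ranking on $K^1$. Every other category is ranked by $x_1+x_2$. Lower-numbered categories are placed entirely above higher-numbered ones. Uncategorized alternatives are mutually indifferent and worst.

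The ranking on $K^1$ will always have a representation that extends continuously to $cl(K^1)$. Axioms 2 and 7 then hold. If an additive utility on $X$ is used on $K^1$ instead, Lemma 3 shows that the resulting family is an increasing CTM.

**Part (a).** Let $K^1=\{9<x_1+x_2<10\}$, and let $K^2$ and $K^3$ be the regions below and above this strip. Put
$$u(t)=\max\{t,(1+t)/2\},\qquad U(x)=u(x_1)+u(x_2),\qquad \psi(t)=\max\{t,2t-10\}.$$
Rank $K^1$ by the function $V$ that equals $U$ where $x_2\ge1$ and $\psi\circ U$ where $x_1\ge1$. The formulas agree on the overlap, since $U=x_1+x_2<10$ there.

A point of $K^1$ with $x_2<1$ has $x_1>8$. So any subset of $K^1$ whose first coordinates span at most $7$ is covered by one formula, and is ranked by $U$.

Two points of $K^1$ that share a coordinate, or of which one dominates the other, have first coordinates less than $1$ apart. Axiom 1 follows. The four alternatives linking three consecutive terms of a standard sequence are also ranked by $U$. Standard sequences are therefore equally spaced in $u$, and Axiom 5 follows.

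Suppose some balanced list of at most three revealed comparisons in $K^1$ contains a strict pair, and take a shortest such list. No alternative appears on both sides, since otherwise we could delete a pair or merge two pairs by transitivity.

Join each left entry to the right entries with which it is matched in attributes 1 and 2. Every component of this graph has equally many left and right entries. It has at least two of each, since a component with one of each would consist of identical alternatives. So the graph is connected and has at most six vertices. All entries are then ranked by $U$, which is impossible for a balanced list with a strict pair.

Finally, take $x=(1/2,37/4)$ and $y=(37/4,1/2)$. Both lie in $K^1$, and $U(x)=U(y)=10$. The function $g$ in Step 2 of A.3 equals $s$ for $s\le0$ and $s/2$ for $s\ge0$. It is not additive, so Triple Cancellation fails and the family is not an increasing CTM.

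**Part (b).** Put $\ell=2L+2$, and define a staircase of centers by
$$c_{2a}=(2a+2,\,2a+2),\qquad c_{2a+1}=(2a+4,\,2a+2).$$
Let
$$\Delta=\{s:s_1,s_2>0,\ s_1+s_2<1\},\qquad H=\{s:|s_1|,|s_2|,|s_1+s_2|<1\}.$$
For $0<j<2\ell$, let $Q_j=c_j+(\Delta\cup-\Delta)$, a pair of triangles touching at $c_j$. For $j=0$ and $j=2\ell$, let $Q_j$ be the hexagon $c_j+H$. Put $K^1=\bigcup_jQ_j$ and $K^2=X\setminus cl(K^1)$.

The closures of consecutive pieces meet at the midpoint of their centers, so $cl(K^1)$ is connected. The components of $K^1$ are convex polygons whose closures meet only at vertices, so $K^1$ is regular open. The set $cl(K^2)=X\setminus K^1$ is connected, because a segment can be diverted along the boundary of each polygon it enters. Thus $(K^1,K^2)$ is a category function, and both categories have finitely many components.

Let $u$ be the piecewise linear function that fixes each even integer $e$ and has slope $3/2$ on $[e,e+1]$ and slope $1/2$ on $[e+1,e+2]$. On every triangle $c_j\pm\Delta$,
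$$u(x_1)+u(x_2)=u(x_1+x_2).$$
We may therefore rank $K^1$ by
$$V(x)=\begin{cases}x_1+x_2&\text{on }Q_j,\ j<2\ell,\\ u^{-1}\big(u(x_1)+u(x_2)\big)&\text{on }Q_j,\ j>0.\end{cases}$$
On $Q_j$, the function $V$ takes values in $(2j+3,2j+5)$.

*No additive utility represents $V$.* Suppose $w_1+w_2$ does. By the uniqueness in (D2), on the projections of $c_j+\Delta$ the two indices are affine with a common slope $\alpha_j$. On the projections of $c_j-\Delta$ they are affine with a common slope $\beta_j$. Consecutive centers share a coordinate, so $\alpha_j$ and $\beta_j$ do not depend on $j$. Uniqueness on the first hexagon gives $\alpha_0=\beta_0$, while on the last it gives $\alpha_{2\ell}=3\beta_{2\ell}$. This is a contradiction.

*Any $L$ alternatives are consistent with CTM.* There is an $a$ with $0<a<\ell$ such that none of them lies in $Q_{2a-1}\cup Q_{2a}\cup Q_{2a+1}$, since each alternative excludes at most two values of $a$. Put $w(t)=t$ for $t\le2a+2$ and $w(t)=u(t)$ for $t\ge2a+2$.

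On the earlier pieces, $w(x_1)+w(x_2)=V(x)<4a+4$. On the later pieces, $w(x_1)+w(x_2)=u(V(x))>4a+4$. So this additive utility ranks those of the $L$ alternatives that lie in $K^1$ as $V$ does. Applying this to two alternatives gives Axiom 1.

*Axiom 5 holds.* Indifferent points lie in the same $Q_j$. Each point of $Q_j$ is less than $1$ from $c_j$ in each coordinate. The two indifferences linking three consecutive terms of a standard sequence share a level of each attribute, so they occur in the same piece.

A standard sequence with at least three terms thus lies in $(e-1,e+1)$ for one even integer $e$. If $e$ is not a coordinate of $c_{2\ell}$, the sequence is equally spaced. Otherwise it is equally spaced in $u$. The bound in Axiom 5 follows in both cases as in A.1.

**Part (c).** Take the infinite staircase $Q=\bigcup_{j\ge0}\big(c_j+(\Delta\cup-\Delta)\big)$. Put $\theta(t)=t/(1-t)$ on $(0,1)$, and let
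$$K^1=\{x\in(0,1)^2:(\theta(x_1),\theta(x_2))\in Q\},\qquad K^2=X\setminus cl(K^1).$$
The pieces of $K^1$ accumulate only at $(1,1)$, and the argument of part (b) shows that this is a category function. Rank $K^1$ by $\arctan(\theta(x_1)+\theta(x_2))$, which extends continuously to $cl(K^1)$.

On any finite subset of $K^1$ we may replace $\theta$ by a continuous, strictly increasing function on all of $\mathbb R_{++}$. So the family agrees with an increasing CTM on every finite set, and Axioms 1 and 6 hold.

As in part (b), a standard sequence with at least three terms is equally spaced in $\theta$ and has total $\theta$-length below $2$. This gives Axiom 5.

Suppose an additive utility $w_1+w_2$ on $X$ represented the ranking on $K^1$. The slope argument of part (b) shows that $w_1\circ\theta^{-1}$ increases by the same positive amount between any two consecutive positive even integers. Then $w_1(t)\to\infty$ as $t\uparrow1$, which contradicts continuity of $w_1$ at $1$. ∎

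## References

Chateauneuf, A., and P. Wakker (1993). From local to global additive representation. *Journal of Mathematical Economics* 22, 523–545.

Debreu, G. (1960). Topological methods in cardinal utility theory. In K. Arrow, S. Karlin and P. Suppes (eds.), *Mathematical Methods in the Social Sciences*, 16–26. Stanford University Press.

Debreu, G. (1964). Continuity properties of Paretian utility. *International Economic Review* 5, 285–293.

Ellis, A., and Y. Masatlioglu (2022). Choice with endogenous categorization. *Review of Economic Studies* 89, 240–278. arXiv:2005.05196.

Fishburn, P. (1992). A general axiomatization of additive measurement with applications. *Naval Research Logistics* 39, 741–755.

Jaffray, J.-Y. (1974). On the extension of additive utilities to infinite sets. *Journal of Mathematical Psychology* 11, 431–452.

Narens, L. (1974). Minimal conditions for additive conjoint measurement and qualitative probability. *Journal of Mathematical Psychology* 11, 404–430.

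Scott, D. (1964). Measurement structures and linear inequalities. *Journal of Mathematical Psychology* 1, 233–247.

Scott, D., and P. Suppes (1958). Foundational aspects of theories of measurement. *Journal of Symbolic Logic* 23, 113–128.

Segal, U. (1992). Additively separable representations on non-convex sets. *Journal of Economic Theory* 56, 89–99.

Titiev, R. (1972). Measurement structures in classes that are not universally axiomatizable. *Journal of Mathematical Psychology* 9, 200–205.

Wakker, P. (1989). *Additive Representations of Preferences*. Kluwer.

Wakker, P. (1993). Additive representations on rank-ordered sets II: The topological approach. *Journal of Mathematical Economics* 22, 1–26.
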